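# Exact Bell states and prescribed patterns of entanglement in altermagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An itinerant electron of an altermagnet can become entangled with the spin of a quantum dot on which it scatters. Kulig *et al.* (arXiv:2410.13346) treated this process to first order in the exchange coupling and reported a Bell-state fidelity of about 70 percent at selected detector positions. We treat the same model to all orders and let the incident wavefront be shaped. For every energy and every subcritical altermagnetic coupling, we prove that a suitable exchange constant and wavefront turn a product state into an exact Bell state. The state is the same in all outgoing directions, so the fidelity and the success probability both equal one. No magnetic field is needed. The angular pattern of concurrence can also be prescribed, and in particular rotated by any angle in a fixed material. For a small dot we find the wavefront and the exchange constant in closed form. We also bound the Rényi entropy caused by disorder.

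## I. Introduction

Spins in quantum dots are good stationary qubits [1], but linking distant dots requires entanglement between a stationary spin and a mobile one. Exchange scattering can supply it without a timed interaction pulse. Altermagnets are interesting hosts for this process, because their bands are spin split although the net magnetization vanishes [2]. Gates between two confined electrons in an altermagnet have recently been proposed [3,4], with a computed Bell fidelity of 0.996 in Ref. [3].

Entanglement by scattering is best understood in one dimension. There, highly entangled states [5,6] and two-qubit gates [7] are obtained by conditioning on the outcome, for example on transmission. Conditioning can be avoided for two static qubits in a waveguide closed by a mirror [8]. For rotationally invariant systems, Harshman showed that a single partial wave yields a Bell state when the singlet and triplet phase shifts differ by $\pi/4$ [9].

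That argument fails in an altermagnet, where neither angular momentum nor total spin is conserved. The two spin species leave with different angular distributions. The direction of flight therefore carries information about the spin, which degrades the entanglement. Kulig *et al.* [10] studied this situation for an incident plane wave. They found lobes of concurrence that turn with the altermagnetic coupling, and a fidelity of about 70 percent at favorable positions.

In the present work we show that the directional information can be removed completely. For any smooth, nowhere vanishing function $\lambda(\varphi)$, we can make the ratio of the spin-flip and non-flip amplitudes equal to $\lambda(\varphi)$ in all directions $\varphi$ at once, up to one constant phase. The choice $\lambda=1$ gives a Bell state with unit fidelity and unit probability.

We borrow two ideas from wave physics. Wavefront shaping controls the polarization in all output channels of a multimode fiber [11]. Reflectionless waves solve an eigenproblem with incoming conditions in some channels and outgoing conditions in the rest [12,13], and mirror symmetry helps to produce real solutions [12–14]. Our task is to prove that the required waves exist in the altermagnet, at a real coupling and at every energy.

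Section II solves the scattering problem, and Sec. III constructs the density matrix. Section IV contains the main result and its explicit small-dot form. Disorder is treated in Sec. V, and Sec. VI concludes.

## II. Scattering problem

### A. Formulation of the problem

As in Ref. [10], the dot electron $B$ stays in its lowest orbital and has a contact exchange interaction with the itinerant electron $A$. We set $\hbar=m=l_0=1$, where $l_0$ is the confinement length. At zero field,

$$
\hat H=\frac{p^2}{2}+\xi\hat\sigma_A^zp_xp_y+Jw^2(\mathbf r)\,\hat{\boldsymbol\sigma}_A\cdot\hat{\boldsymbol\sigma}_B,\qquad w=\frac{e^{-r^2/2}}{\sqrt\pi}. \tag{1}
$$

Here $\xi=\alpha_e/\alpha_c\in[0,1)$ is the altermagnetic coupling in units of its critical value $\hbar^2/m$. A different width of the Gaussian only changes the units. We fix an energy $E=k^2/2>0$ and write $\eta=\sqrt{1-\xi^2}$.

Let $|0\rangle=|{\uparrow}\rangle$ and $|1\rangle=|{\downarrow}\rangle$. Equation (1) conserves $\hat\sigma_A^z+\hat\sigma_B^z$. If the dot starts in $|0\rangle$, the component $|11\rangle$ that appears in the density matrix of Ref. [10] is therefore absent from the exact solution. The fidelity with $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ then cannot exceed $1/2$. The appropriate target is the Bell state

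$$
|\Psi_\gamma\rangle=\frac{|10\rangle+e^{i\gamma}|01\rangle}{\sqrt2}, \tag{2}
$$

which a fixed rotation of the dot spin converts into $|\Phi^+\rangle$.

We start from $|10\rangle$, called channel 1. It couples only to $|01\rangle$, called channel 2. In this basis,

$$
\hat H=\mathrm{diag}(h_1,h_2)+JV,\qquad h_{1,2}=\frac{p^2}{2}\mp\xi p_xp_y,\qquad V=w^2Q. \tag{3}
$$

Here $Q=2X-1$, and $X$ interchanges the channels. The matrix $Q$ equals $1$ on the triplet ($X=1$) and $-3$ on the singlet ($X=-1$).

Let $P_y$ be the reflection $y\to-y$. Since $P_yh_1P_y=h_2$, the Hamiltonian commutes with the involution $\Theta=XP_y$.

### B. Calculation of integrals

A linear change of coordinates makes $h_j$ isotropic. In the direction $\varphi$, the outgoing Green function is then

$$
(h_j-E-i0)^{-1}(\mathbf r)=\frac{i}{2\eta}H_0^{(1)}\big(k\sqrt{m_j}\,r\big),\qquad m_{1,2}=\frac{1\pm\xi\sin2\varphi}{\eta^2}. \tag{4}
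$$

An electron whose velocity points along $\varphi$ has speed $v_j=k/\sqrt{m_j}$ and momentum

$$
\mathbf p_{1,2}(\varphi)=\frac{k\,(\cos\varphi\pm\xi\sin\varphi,\ \sin\varphi\pm\xi\cos\varphi)}{\eta^2\sqrt{m_{1,2}}}.
$$

In these variables $d^2p=dE\,d\varphi/(\eta^2m_j)$. We define

$$
G_j^\pm=w(h_j-E\mp i0)^{-1}w,\qquad(\Gamma_ju)(\varphi)=\frac{\int d^2r\,e^{-i\mathbf p_j(\varphi)\cdot\mathbf r}\,w\,u}{2\pi\eta\sqrt{m_j}}. \tag{5}
$$

These are Hilbert–Schmidt operators, and $G_j^+-G_j^-=2\pi i\,\Gamma_j^\dagger\Gamma_j$. Without an index they denote diagonal matrices in channel space.

An incident wave $\psi^{\rm in}$ with angular amplitude $a(\varphi)$ is the superposition of plane waves defined by $w\psi^{\rm in}=\Gamma^\dagger a$. For $u=JQw\psi$, the Lippmann–Schwinger equation reads

$$
(Q^{-1}+JG^+)u=J\Gamma^\dagger a. \tag{6}
$$

For smooth $a$, stationary phase and Eq. (4) give the far field

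$$
\psi_j\simeq\frac{a_j(\varphi+\pi)e^{-i\phi_j}+b_j(\varphi)e^{i\phi_j}}{\sqrt{2\pi v_jr}},\qquad\phi_j=k\sqrt{m_j}\,r-\frac\pi4. \tag{7}
$$

The outgoing amplitude is $b=a-2\pi i\,\Gamma u=Sa$, where

$$
S=1-2\pi iJ\,\Gamma(Q^{-1}+JG^+)^{-1}\Gamma^\dagger. \tag{8}
$$

We must check that this inverse exists for every real $J$. Suppose that $(Q^{-1}+JG^+)u=0$ with $J\ne0$. The imaginary part of the scalar product with $u$ gives $\Gamma u=0$.

Put $F=wu$ and $\psi_j=-(h_j-E-i0)^{-1}F_j$, so that $F=JV\psi$. The Fourier transform of $F_j$ is entire and vanishes on the real ellipse $h_j=E$. By continuation in the angle, it vanishes on the whole complex curve $h_j=E$.

Now Fourier transform in $y$ and factorize $h_j-E=\frac12(p_x-z_+)(p_x-z_-)$, with $\mathrm{Im}\,z_-\le0$. For almost every $p_y$, two fundamental solutions in $x$ differ by a combination of $e^{iz_\pm x}$. These exponentials have zero convolution with $F_j$, so any fundamental solution gives the same $\psi_j$.

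Conjugation with $e^{\tau x}$, $\tau>0$, shifts the roots to $z_\pm-i\tau$. The first factor then has a fundamental solution bounded by $1$, and the second has one with $L^1$ norm at most $1/\tau$. With norms taken in $L^2(dy)$, it follows that

$$
e^{\tau x}\|\psi(x,\cdot)\|\le\frac2\tau I_\tau,\qquad I_\tau=\int dx\,e^{\tau x}\|F(x,\cdot)\|<\infty.
$$

Inserting $F=JV\psi$ gives $I_\tau\le(6|J|/\tau)\,I_\tau\int w^2(x,0)\,dx$. For large $\tau$ this forces $u=0$.

By the Fredholm alternative, $S$ exists and is norm continuous for all real $J$. It is unitary by the identity for $G^+-G^-$, and $S-1$ is compact.

### C. Complete spin flip

We next show that the non-flip block $S_{11}$ has a kernel for some $J>0$. Following Refs. [12,13], we impose incoming conditions in channel 1 and outgoing conditions in channel 2:

$$
\tilde G=\mathrm{diag}(G_1^-,G_2^+),\qquad M(J)=\Theta(Q^{-1}+J\tilde G). \tag{9}
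$$

If $M(J)u=0$ with $u\neq0$, then $u$ solves Eq. (6) with $a=(2\pi i\,\Gamma_1u_1,0)$. This $a$ is nonzero by Sec. II B, and it gives $b_1=0$. It therefore suffices to find a $J$ at which $M(J)$ is singular.

Because $\Theta\tilde G\Theta=\tilde G^\dagger$, the operator $M(J)$ is Hermitian. We use the spectral flow, which is the net number of eigenvalues that cross zero upward along a path [15]. Consider paths of compact Hermitian perturbations of $M(0)$ with invertible end points. For such paths the flow is additive, depends only on the end points, and vanishes if the path stays invertible.

If the end points $M$ and $M+\Delta$ differ by an operator of rank $n$, the flow is at most $n$ in modulus. Indeed, the kernels of $1+sM^{-1}\Delta$ have total dimension at most $n$ as $s$ varies.

Assume, for a contradiction, that $M(J)$ is invertible for all $J>0$. We will compare it with a problem whose flow is large. For large $t$, put $\mu=t^{1/3}$ and

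$$
\omega_j(\mathbf p)=h_j-E+\mu\,\chi(h_j/\mu), \tag{10}
$$

where $\chi\geq0$ is smooth, equals $1$ on $[0,1]$, and vanishes beyond $2$. Throughout, $C$ denotes constants independent of $t$. We have $C^{-1}\le\omega_j/(\mu+p^2)\le C$ and $|\nabla\omega_j|\le C|\mathbf p|$, and the second derivatives of $\omega_j$ are uniformly bounded.

Let $\Omega$ be the operator with symbol $\omega=\mathrm{diag}(\omega_1,\omega_2)$, and set

$$
Y=w\Omega^{-1/2},\qquad L=Y^\dagger QY,\qquad M_t(J)=\Theta(Q^{-1}+JYY^\dagger).
$$

The operators $Y$ and $L$ commute with $\Theta$. Denote the negative eigenvalues of $L$ by $-1/J_n$ and their parities under $\Theta$ by $\theta_n=\pm1$. The Hilbert–Schmidt norm obeys $\|L\|_2\le3\|w\Omega^{-1}w\|_2\le C$, so at most $Ct^2$ of the $J_n$ lie below $3t$.

In each parity sector, $Q^{-1}+JYY^\dagger$ increases strictly with $J$ and is singular exactly at the corresponding $J_n$. The flow of $M_t$ from $0$ to $J$ is therefore

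$$
\mathcal N_t(J)=\sum_{J_n<J}\theta_n.
$$

The difference $M(J)-M_t(J)=J\Delta$ is close to an operator of low rank. To see this, put $w_{\mathbf p}=we^{i\mathbf p\cdot\mathbf r}$. In channel $j$,

$$
\tilde G-YY^\dagger=\int\frac{d^2p}{4\pi^2}\Big[\frac1{h_j-E\pm i0}-\frac1{\omega_j}\Big]\,|w_{\mathbf p}\rangle\langle w_{\mathbf p}|.
$$

The bracket is a distribution supported in $|\mathbf p|\le C\sqrt\mu$. Its action is bounded by $C\mu$ times the $C^1$ norm of the test function on that disk.

In the ket, cut off $r>\ln t$ and replace the exponential by its Taylor polynomial of degree $D=\lceil C'\sqrt\mu\ln t\rceil$, with $C'$ large. The $L^2$ error and its $\mathbf p$ gradient are smaller than any power of $1/t$. The modified kets span a space of dimension $O(D^2)$.

Since $\Delta$ is Hermitian, the spectral theorem now gives $\Delta=\Delta_1+\Delta_2$ with Hermitian parts such that

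$$
\mathrm{rank}\,\Delta_1\le C\mu\ln^2t,\qquad\|\Delta_2\|\le t^{-8}.
$$

Take $J\in[t,2t]$ at distance at least $t^{-4}$ from every $J_n$. The identity

$$
(Q^{-1}+JYY^\dagger)^{-1}=Q-JQY(1+JL)^{-1}Y^\dagger Q
$$

gives $\|M_t(J)^{-1}\|\le Ct^6$. Adding $J\Delta_2$ thus produces no flow, and adding $J\Delta_1$ produces a flow of at most its rank. The total flow from $M(0)$ to $M(J)$ vanishes by assumption. Hence $|\mathcal N_t(J)|\le C\mu\ln^2t$.

The excluded values of $J$ have measure $O(t^{-2})$, and $|\mathcal N_t|\le Ct^2$ on them. For any smooth $f$ supported in $(1,2)$, we obtain

$$
\Sigma(t)\equiv\sum_n\theta_nf(J_n/t)=-\frac1t\int dJ\,f'(J/t)\,\mathcal N_t(J)=O(t^{1/3}\ln^2t). \tag{11}
$$

### D. Calculation of the trace

We now compute $\Sigma(t)$ directly. The method is the Helffer–Sjöstrand calculus [16], applied to a trace that contains a symmetry operation, as in Ref. [17].

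Let $\tilde f$ be a smooth extension of $f$, supported in $1\le\mathrm{Re}\,z\le2$, $|\mathrm{Im}\,z|\le1$, with $\bar\partial\tilde f=O(|\mathrm{Im}\,z|^n)$ for all $n$. Define

$$
\mathcal I[g]=-\frac1\pi\int d^2z\,\bar\partial\tilde f(z)\,g(z).
$$

Then $\mathcal I[(z-s)^{-1}]=f(s)$ for real $s$, and $\mathcal I$ annihilates holomorphic functions. Put

$$
R_z=(\Omega+ztV)^{-1}=\Omega^{-1/2}(1+ztL)^{-1}\Omega^{-1/2}.
$$

The operator $\mathcal I[R_z]$ has finite rank. On the $n$th eigenvector of $L$ we have $tL(1+ztL)^{-1}=(z-J_n/t)^{-1}$. Therefore

$$
\Sigma(t)=\mathrm{Tr}\,\Theta\,\mathcal I[tVR_z]. \tag{12}
$$

Below, $\lesssim$ hides constants and fixed powers of $|\mathrm{Im}\,z|^{-1}$, which $\mathcal I$ absorbs. We write $\mathcal W=\mu+p^2+tw^2$ and $\langle r\rangle=\sqrt{1+r^2}$. The operator $\mathrm{Op}(\beta)$ has kernel $(2\pi)^{-2}\int d^2p\,e^{i\mathbf p\cdot(\mathbf r-\mathbf r')}\beta(\mathbf r,\mathbf p)$, so that $\|\mathrm{Op}(\beta)\|_2=\|\beta\|_{L^2}/2\pi$.

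We approximate $R_z$ by $\mathrm{Op}(\beta)$, where

$$
\beta=\beta_0+\beta_1,\qquad\beta_0=(\omega+ztV)^{-1},\qquad\beta_1=i\beta_0\,\nabla_p\omega\cdot\nabla_r\beta_0.
$$

The imaginary part of $\bar z(\omega+ztV)$ is $-\omega\,\mathrm{Im}\,z$. This gives $|\beta_0|\lesssim(\mu+p^2)^{-1}$ and, in the same way, $\|R_z\|\lesssim1/\mu$. Where $tw^2$ dominates $\mu+p^2$, the invertibility of $Q$ gives $|\beta_0|\le C/tw^2$. Thus $|\beta_0|\lesssim1/\mathcal W$, and differentiation yields

$$
|\partial_r^n\beta_0|\lesssim\frac{\langle r\rangle^ntw^2}{\mathcal W^2}\quad(n\ge1),\qquad|\partial_r^n\beta_1|\lesssim\frac{\langle r\rangle^{n+1}tw^2}{\mathcal W^{5/2}}\quad(n\ge0). \tag{13}
$$

The symbol of $\Omega\,\mathrm{Op}(\beta)$ is $\omega(\mathbf p-i\nabla_r)\beta$. By Taylor's formula and Plancherel's theorem, it equals $\omega\beta-i\nabla_p\omega\cdot\nabla_r\beta$ up to an $L^2$ error of at most $C\|\nabla_r^2\beta\|_{L^2}$. The term $\beta_1$ cancels the first-order contribution of $\beta_0$. Hence $(\Omega+ztV)\mathrm{Op}(\beta)=1+\mathcal E$, where

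$$
\|\mathcal E\|_2^2\lesssim\int d^2r\,d^2p\,\frac{\langle r\rangle^6t^2w^4}{\mathcal W^4}\lesssim\frac1\mu\int d^2r\,\langle r\rangle^6\min(1,t^2w^4)\lesssim\frac{\ln^4t}\mu.
$$

Similarly, $\|\mathrm{Op}(tV\beta)\|_2^2\lesssim\int d^2r\,\langle r\rangle^2tw^2\lesssim t$. The identity $R_z=\mathrm{Op}(\beta)-\mathrm{Op}(\beta)\mathcal E+R_z\mathcal E^2$ now gives the trace-norm bound

$$
\|tVR_z-\mathrm{Op}(tV\beta)\|_1\lesssim\sqrt{\frac t\mu}\,\ln^2t+\frac t{\mu^2}\ln^4t\lesssim t^{1/3}\ln^4t. \tag{14}
$$

The symbol $g_t=\mathcal I[tV\beta]$ obeys $|\partial_r^ng_t|\le C\langle r\rangle^{n+1}$. It vanishes unless $\mu+p^2\le Ctw^2$, since otherwise $\beta$ is holomorphic on the support of $\tilde f$. It is thus smooth and compactly supported, and

$$
\Sigma(t)=\int\frac{d^2r\,d^2p}{4\pi^2}\,e^{2ip_yy}\,\mathrm{tr}(Xg_t)+O(t^{1/3}\ln^4t). \tag{15}
$$

Substitute $p_x=\sqrt t\,q$. At fixed $(\mathbf r,q,p_y)$ we have $tV\beta\to V(q^2/2+zV)^{-1}$. Only the singlet has a pole at positive $z$, so

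$$
\mathrm{tr}(Xg_t)\to-f(q^2/6w^2).
$$

Two integrations by parts bound the $y$ integral in Eq. (15) by

$$
\frac C{1+p_y^2}\int dy\,\langle r\rangle^3\,\mathbf 1_{q^2\le Cw^2},
$$

which is integrable in $(x,q,p_y)$. Dominated convergence and Fourier inversion in $y$ then give

$$
\lim_{t\to\infty}\frac{\Sigma(t)}{\sqrt t}=-\int\frac{dx\,dq}{4\pi}\,f\Big(\frac{q^2}{6w^2(x,0)}\Big)=-\frac{\sqrt3}{2\pi}\int\frac{f(s)}{\sqrt s}\,ds. \tag{16}
$$

As a check, at $\xi=0$ the even and odd partial waves cancel in pairs, except for the $s$ wave. The WKB number of singlet $s$ levels is $\sqrt{3J}/\pi$, in agreement with Eq. (16).

For nonzero $f\ge0$, Eq. (16) contradicts Eq. (11). Hence $S_{11}(J)$ is singular for some $J>0$. Since $S_{11}(0)=1$, there is a smallest such coupling, which we call $J_*$.

## III. Post-scattering density matrix

From now on the incident wave is normalized and lies in channel 1, so the initial state is a product. Then $b_1=S_{11}a$ and $b_2=S_{21}a$. The spin state that leaves in the direction $\varphi$ is

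$$
|b(\varphi)\rangle=b_1(\varphi)|10\rangle+b_2(\varphi)|01\rangle.
$$

Keeping all directions, we obtain

$$
\hat\rho=\int_0^{2\pi}d\varphi\,|b(\varphi)\rangle\langle b(\varphi)|,\qquad\mathrm{Tr}\,\hat\rho=1. \tag{17}
$$

The amplitude $b_1$ includes the unscattered wave, so no event is discarded.

Equation (17) labels the orbital motion by energy and direction of flight. This labeling is a unitary map on the itinerant electron alone, and it makes free propagation independent of spin. If one instead traces over position at a fixed time, the coherence is a momentum integral oscillating at frequency $2\xi p_xp_y$. For $\xi\neq0$ it decays at long times for every wave packet, whatever the scattering produced.

Reference [10] uses the spin state at a point $\mathbf r$, and we will treat that quantity too. For the outgoing wave, Eq. (7) gives

$$
|\Psi(\mathbf r)\rangle\propto m_1^{1/4}b_1e^{i\phi_1}|10\rangle+m_2^{1/4}b_2e^{i\phi_2}|01\rangle. \tag{18}
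$$

## IV. Concurrence and Fidelity

### A. Arbitrary energy

For the state (17), the concurrence [18] and the fidelity with $|\Psi_\gamma\rangle$ are

$$
\mathcal C=2|\langle b_1|b_2\rangle|,\qquad\mathcal F=1-\tfrac12\|b_1-e^{-i\gamma}b_2\|^2. \tag{19}
$$

Unit fidelity thus requires the two amplitudes to coincide, up to a constant phase, as functions of $\varphi$.

Let $Z(J)$ be any norm-continuous family of compact operators with $Z(0)=0$, and consider

$$
W(J,\zeta)=S_{11}(J)-\zeta Z(J),\qquad0\le J\le J_*,\quad|\zeta|\le1. \tag{20}
$$

Suppose that $W$ were invertible whenever $|\zeta|=1$. By compactness, $\|W^{-1}\|\le C$ there.

Consider the set of $J$ for which $W$ is invertible on the whole disk. It contains $J=0$ and is open. On this set the maximum principle gives $\|W^{-1}\|\le C$ throughout the disk, so the set is also closed. It must then contain $J_*$. This is impossible, because $W(J_*,0)=S_{11}(J_*)$ is singular.

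Hence $W$ is singular for some $J\in(0,J_*]$ and some $\zeta=e^{-i\gamma}$. Since $W-1$ is compact, $W$ has a normalized null vector $a$.

Choose $Z=\lambda^{-1}S_{21}$, where $\lambda(\varphi)$ is smooth and nowhere zero. Then $Wa=0$ means that $b_1=e^{-i\gamma}\lambda^{-1}b_2$. The function $a=(1-W)a$ is smooth, because the range of $\Gamma_j$ consists of real-analytic functions. We have proved the following.

**Main result.** *Let $E>0$ and $0\le\xi<1$, and let $\lambda(\varphi)$ be a smooth, nowhere vanishing complex function on the circle. There exist an exchange constant $J>0$, a phase $\gamma$, and a smooth normalized incident wave with spin state $|10\rangle$, such that*

$$
b_2(\varphi)=e^{i\gamma}\lambda(\varphi)\,b_1(\varphi)\quad\text{for all }\varphi. \tag{21}
$$

*In particular, $\lambda=1$ gives $\hat\rho=|\Psi_\gamma\rangle\langle\Psi_\gamma|$, so that $\mathcal C=\mathcal F=1$ with probability one.*

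For $\lambda=1$, any solution $a=(1-W)a$ is real analytic and cannot vanish on an arc. Illumination from all sides is therefore necessary for exact unit fidelity without selection.

Other choices of $\lambda$ and $Z$ give three further results.

*Rotation of entanglement.* In every direction in which electrons leave, Eq. (21) gives

$$
\mathcal C(\varphi)=\frac{2|\lambda(\varphi)|}{1+|\lambda(\varphi)|^2}.
$$

Every smooth pattern with $0<\mathcal C(\varphi)<1$ can thus be realized. Replacing $\lambda(\varphi)$ by $\lambda(\varphi-\varphi_0)$ rotates the pattern rigidly by any angle. Only $J$ and the wavefront change, while $\xi$ and $E$ stay fixed.

*Unit concurrence throughout the far field.* For $\lambda=(m_1/m_2)^{1/4}$, the local state (18) is a Bell state at every point reached by the outgoing wave. Its phase is $\gamma+kr(\sqrt{m_2}-\sqrt{m_1})$.

*One Bell state on a whole detector ring.* The position dependence of that phase can be removed on a circle $r=r_0$. Channel 2 has no incident wave, so $\psi_2$ is purely outgoing. By the outgoing wave of channel 1 we mean the radiating solution of $(h_1-E)\psi=0$ with far-field amplitude $b_1$.

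Let $Z(J)a$ be the far-field amplitude of the radiating solution of this equation that equals $\psi_2$ on the circle. In isotropic coordinates this is the exterior Dirichlet problem for an ellipse, which has a unique solution depending continuously on the data [19]. The map $a\mapsto u$ is compact and vanishes at $J=0$, so the argument following Eq. (20) applies. It gives $\psi_1^{\rm out}=e^{-i\gamma}\psi_2$ on the entire circle.

These functions do not vanish identically if $r_0$ is large enough. Otherwise $b_1=0$, so that $J=J_*$ and $a$ lies in the finite-dimensional kernel of $S_{11}(J_*)$. On that kernel $\|b_2\|=1$, and Eq. (7) shows that $\psi_2\not\equiv0$ on large circles. The outgoing spin state is therefore the same $|\Psi_\gamma\rangle$ all around the ring.

### B. Small dot

For $kl_0\ll1$ the solution with $\lambda=1$ becomes explicit. Let $E\to0$ at fixed $\xi$, and put

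$$
\nu=\frac1{2\pi\eta},\qquad\Lambda=\ln\frac{2\eta^2}{(1+\eta)E}-\gamma_E,\qquad e_{1,2}(\varphi)=\sqrt{\frac{\eta}{2\pi(1\pm\xi\sin2\varphi)}},
$$

where $\gamma_E$ is Euler's constant. The functions $e_j$ are normalized, and their overlap is

$$
c=\langle e_1|e_2\rangle=\frac2\pi\,\eta\,K(\xi). \tag{22}
$$

Here $K$ is the complete elliptic integral of the first kind with modulus $\xi$.

Expanding Eqs. (4) and (5) gives

$$
\Gamma_j\to\sqrt\nu\,|e_j\rangle\langle w|,\qquad G_j^+=\nu(\Lambda+i\pi)|w\rangle\langle w|+G_j',
$$

where $G_j'$ stays bounded and $\langle w|G_j'|w\rangle\to0$. The constant in $\Lambda$ follows from two averages. The mean of $\ln|\mathbf r-\mathbf r'|^2$ over the two Gaussians is $\ln2-\gamma_E$, and the angular mean of $\ln m_j$ is $\ln[(1+\eta)/2\eta^2]$.

Parametrize the coupling by $1/(3\nu J)=\Lambda+\pi\cot\delta$, so that $J=O(1/\Lambda)$. Set $\mathcal T=J(Q^{-1}+JG^+)^{-1}$ and $T=\langle w|\mathcal T|w\rangle$, and define $\mathcal T'$ and $T'$ in the same way with $G'$. The Neumann series gives $T'^{-1}=Q^{-1}/J+o(1)$. The finite-rank inversion formula gives

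$$
T^{-1}=T'^{-1}+\nu(\Lambda+i\pi),\qquad\mathcal T=\mathcal T'-\nu(\Lambda+i\pi)\,\mathcal T'|w\rangle\,TT'^{-1}\langle w|\mathcal T'.
$$

Thus $T$ tends to $0$ on the triplet and to $[\pi\nu(i-\cot\delta)]^{-1}$ on the singlet, and $\mathcal T$ stays bounded. Locally uniformly in $\delta\in(0,\pi)$, we find the norm limit

$$
S\to1+(e^{2i\delta}-1)|s\rangle\langle s|,\qquad s=\frac{(e_1,-e_2)}{\sqrt2}. \tag{23}
$$

For $\delta<\pi/2$ this gives

$$
S_{11}^{-1}\to1-i\tan\delta\,|e_1\rangle\langle e_1|,\qquad S_{21}S_{11}^{-1}\to-i\tan\delta\,|e_2\rangle\langle e_1|.
$$

The last operator has the simple eigenvalue $-ic\tan\delta$, with eigenvector $e_2$. Its modulus crosses $1$ at $\cot\delta=c$. A simple isolated eigenvalue is stable under small perturbations, so an exact crossing persists for all small $E$. There $\mathcal F=1$ exactly, with $\gamma\to-\pi/2$ and

$$
J=\frac{2\pi\eta}{3\,[\Lambda+2\eta K(\xi)+o(1)]},\qquad a\to\frac{e_2-ie_1}{\sqrt2},\qquad|b(\varphi)\rangle\to e_2(\varphi)\,\frac{|10\rangle-i|01\rangle}{\sqrt2}. \tag{24}
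$$

The required coupling is weak, and the energy lies far below the first orbital excitation of the dot.

The shaping is essential. The direct analogue of the isotropic protocol [9] is to send in the $s$ wave of channel 1, $a=e_1$. By Eq. (23), its best limiting fidelity is $(1+c)/2$. This equals $0.946$ at $\xi=0.6$ and $0.881$ at $\xi=0.8$, and it tends to $1/2$ as $\xi\to1$. The shaped wave gives $1$ for every $\xi<1$.

## V. Rényi entropy

For $\lambda=1$ the dot spin is maximally mixed, so its Rényi entropies of all orders equal one bit. The entropy $S_2=-\log_2\mathrm{Tr}\,\hat\rho^2$ of the pair vanishes.

Following Ref. [10], we now let $\xi$ be random. We also use a wave packet of finite energy width. The coupling and wavefront keep the values designed for $(\bar\xi,\bar E)$, and $\Delta\xi$ and $\Delta E$ denote the root-mean-square deviations from that point.

The operators (5) are continuously differentiable in norm with respect to $\xi$ and $E$. By Sec. II B, so is $S$. If $\bar b$ is the designed output, Eq. (19) gives

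$$
1-\mathcal F\le\|b-\bar b\|^2\le C\big[(\xi-\bar\xi)^2+(E-\bar E)^2\big].
$$

Since $\|b-\bar b\|\le2$, this holds for all admissible $\xi$ and $E$, with $C$ depending on the design point. Put $\epsilon=C(\Delta\xi^2+\Delta E^2)$. Using $\mathrm{Tr}\,\hat\rho^2\ge\mathcal F^2$, we find for the averaged state, when $\epsilon<1$,

$$
\mathcal F\ge1-\epsilon,\qquad S_2\le-2\log_2(1-\epsilon). \tag{25}
$$

Disorder and finite bandwidth therefore act only at second order, for any distribution.

For a small dot the sensitivity is explicit. A deviation $\xi-\bar\xi=O(1/\Lambda)$ shifts $\cot\delta$ from $c$ to $c+x$, where

$$
x=-\frac{\bar\xi\,\Lambda\,(\xi-\bar\xi)}{\pi(1-\bar\xi^2)}.
$$

We insert Eqs. (23) and (24) into Eq. (19) and use $|\langle s|a\rangle|^2=(1+c^2)/4$. The result is

$$
1-\mathcal F\to\frac{x^2}{2\,[1+(c+x)^2]}. \tag{26}
$$

These estimates refer to the state (17). A position-resolved measurement also feels the change in the propagation phase $\phi_2-\phi_1$, except on the nodal axes $\sin2\varphi=0$.

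## VI. Conclusions

We have shown that a single exchange collision in a $d$-wave altermagnet can prepare a Bell state with unit fidelity and unit probability. This holds at zero field, for every energy and every $\xi<1$, and to all orders in the exchange. The angular pattern of entanglement can be prescribed and rotated without changing the material. Wave packets approach unit fidelity quadratically in their energy width.

The results concern the model (1), with one itinerant electron and a rigid dot orbital, which is physically appropriate below the orbital excitation energy. The protocol needs a converging, shaped wave and an adjustable exchange constant. At general energy we prove that the right constant exists but do not bound its size, while for small dots it is given by Eq. (24). Like Ref. [10], the protocol prepares a Bell state from a fixed input. Whether one collision can implement an exact entangling gate on arbitrary inputs at $\xi\ne0$ is left open.

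## References

[1] D. Loss and D. P. DiVincenzo, Phys. Rev. A **57**, 120 (1998).

[2] L. Šmejkal, J. Sinova, and T. Jungwirth, Phys. Rev. X **12**, 040501 (2022).

[3] H. Vakili, arXiv:2606.24150.

[4] J. C. Abadillo-Uriel, A. Maiani, A. Cortijo, R. Aguado, and R. Seoane Souto, arXiv:2606.26066.

[5] A. T. Costa, Jr., S. Bose, and Y. Omar, Phys. Rev. Lett. **96**, 230501 (2006).

[6] J. H. Jefferson, A. Ramšak, and T. Rejec, arXiv:cond-mat/0509010; Y. Matsuzaki and J. H. Jefferson, arXiv:1102.3121.

[7] G. Cordourier-Maruri *et al.*, Phys. Rev. A **82**, 052313 (2010).

[8] F. Ciccarello *et al.*, Phys. Rev. A **85**, 050305(R) (2012).

[9] N. L. Harshman, arXiv:quant-ph/0509013.

[10] M. Kulig *et al.*, *The controlled rotation of entanglement in altermagnets*, arXiv:2410.13346.

[11] W. Xiong *et al.*, Light Sci. Appl. **7**, 54 (2018).

[12] A.-S. Bonnet-Ben Dhia, L. Chesnel, and V. Pagneux, arXiv:1801.08703.

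[13] W. R. Sweeney, C. W. Hsu, and A. D. Stone, arXiv:1909.04017.

[14] L. Chesnel, S. A. Nazarov, and V. Pagneux, SIAM J. Appl. Math. **78**, 2176 (2018).

[15] J. Phillips, Can. Math. Bull. **39**, 460 (1996).

[16] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).

[17] Z. El Houakmi and B. Helffer, Asymptotic Anal. **5**, 91 (1991).

[18] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[19] D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 3rd ed. (Springer, 2013), Chap. 3.
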